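\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\ex}{ex}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{An elementary proof of matching bounds\\ for sums of dilates modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How small can $|A+\lambda\cdot A|/|A|$ be when $A\subseteq\ZZ/p\ZZ$ has fixed density $\alpha<\frac12$, the integer $\lambda$ is large and the prime $p$ is larger still? Conlon and Lim showed that the minimum lies between $\exp(\Omega(\log^{1/7}(1/\alpha)))$ and $\exp(O(\log^{1/2}(1/\alpha)))$, using Sanders' form of the Bogolyubov--Ruzsa lemma. We give a short proof of their theorem that needs no structure theory for sets of small doubling. It also raises the exponent $1/7$ to the optimal value $1/2$.
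\end{abstract}

\section{Introduction}

For subsets $A$ and $B$ of an abelian group, write $A\pm B=\{a\pm b: a\in A, b\in B\}$. We use $mA$ for the sum of $m$ copies of $A$ and $\lambda\cdot A$ for the dilate $\{\lambda a: a\in A\}$. This note is about the size of the sum of dilates
\[A+\lambda\cdot A=\{a+\lambda b: a,b\in A\}.\]

In $\ZZ$, intervals are essentially extremal. Bukh~\cite{B08} proved that $|A+\lambda\cdot A|\geq(|\lambda|+1)|A|-o(|A|)$, and Balog and Shakan~\cite{BS14} reduced the error term to $O_\lambda(1)$. In $\ZZ/p\ZZ$, with $p$ prime, the benchmark is the Cauchy--Davenport inequality
\[|A+B|\geq\min\{|A|+|B|-1,p\},\]
valid for all nonempty $A$ and $B$. Plagne~\cite{P11} and Fiz Pontiveros~\cite{F13} improved on it for sums of dilates of sparse sets. Fiz Pontiveros also found sets of density arbitrarily close to $\frac12$ for which $A+\lambda\cdot A$ misses a positive proportion of the group.

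To study large dilates of sets of fixed density, Conlon and Lim~\cite{CL24} introduced the functions
\[\ex(\lambda,\alpha)=\limsup_{p\to\infty}\ \min\left\{|A+\lambda\cdot A|/p : A\subseteq\ZZ/p\ZZ,\ |A|\geq\alpha p\right\}\]
and $\ex(\alpha)=\limsup_{\lambda\to\infty}\ex(\lambda,\alpha)$. They proved that, for $0<\alpha<\frac12$, one has $\ex(\alpha)<1$ and
\[e^{C'\log^c(1/\alpha)}\alpha\leq\ex(\alpha)\leq e^{C\sqrt{\log(1/\alpha)}}\alpha,\]
where $C,C'>0$ are absolute constants and $c=\frac17$. Their lower bound rests on a deep theorem of Sanders~\cite{S12}, which finds a large generalized progression of dimension $O(\log^6K)$ in $2A-2A$ when $|A+A|\leq K|A|$. They observed that dimension $O(\log K)$ would give $c=\frac12$. That bound remains conjectural, although there has been recent progress on its analogue for dense sets~\cite{F26,HKL26}.

We prove their theorem, with $c=\frac12$, without any result of this kind.

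\begin{thm}\label{thm:main}
Let $0<\alpha<\frac12$ and $s=\sqrt{\log_2(1/\alpha)}$. Then $\ex(\alpha)<1$ and
\[2^{s/576}\alpha\leq\ex(\alpha)\leq 2^{2s}\alpha.\]
\end{thm}

The upper bounds are proved in Section~\ref{sec:upper}. The examples are essentially those of~\cite{CL24}, but we define them directly in $\ZZ/p\ZZ$, which removes the need for a transference theorem and its analysis of carries. The new argument is the lower bound in Section~\ref{sec:lower}. Its only inputs are three textbook sumset inequalities and basic Fourier analysis.

\section{The upper bound}\label{sec:upper}

For $a\in\ZZ/p\ZZ$ and $i\geq1$, let $x_i(a)\in[0,1)$ be the fractional part of $\lambda^{i-1}a/p$. Fractional parts are subadditive, so
\begin{equation}\label{eq:shift}
x_i(a+\lambda b)\leq x_i(a)+x_{i+1}(b).
\end{equation}

For any fixed polytope $R\subseteq[0,1]^n$, the set of $a$ with $(x_1(a),\dots,x_n(a))\in R$ has density $\operatorname{vol}(R)+o(1)$, where first $p\to\infty$ and then $\lambda\to\infty$. To see this, cut $[0,1)^n$ into cubes of side $1/\lambda$. Specifying the cube that contains $(x_1(a),\dots,x_n(a))$ is the same as specifying the first $n$ digits of $a/p$ in base $\lambda$, so each cube accounts for $p\lambda^{-n}+O(1)$ values of $a$. The cubes meeting the boundary of $R$ have total volume $o(1)$, and the claim follows.

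\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Let $n=\lceil s\rceil\geq2$ and $\alpha^{1/n}<\gamma<1$. The set
\[A=\{a: x_1(a),\dots,x_n(a)<\gamma\}\]
has density $\gamma^n+o(1)>\alpha$. By~\eqref{eq:shift}, each element of $A+\lambda\cdot A$ has $x_1,\dots,x_{n-1}<2\gamma$, so $\ex(\alpha)\leq(2\gamma)^{n-1}$. Letting $\gamma\to\alpha^{1/n}$ gives $\ex(\alpha)\leq2^{n-1+s^2/n}\alpha\leq2^{2s}\alpha$.

For the other bound, take instead
\[A=\{a: x_1(a)+\dots+x_n(a)<n/2-1\}.\]
By the central limit theorem, the volume of the corresponding polytope tends to $\frac12$ as $n\to\infty$, so we can fix $n\geq3$ for which it exceeds $\alpha$. By~\eqref{eq:shift}, each element of $A+\lambda\cdot A$ has $x_1+\dots+x_{n-1}<n-2$. This excludes a simplex of volume $1/(n-1)!$ from $[0,1]^{n-1}$, so $\ex(\alpha)<1$.
\end{proof}

\section{The lower bound}\label{sec:lower}

We prove the following finite statement, with no attempt to optimize the constants.

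\begin{thm}\label{thm:lower}
Let $0<\alpha\leq\frac12$ and $s=\sqrt{\log_2(1/\alpha)}$. If $\lambda\geq2^{24s}$ is an integer, $p>\alpha^{-\lambda}$ is a prime and $A\subseteq\ZZ/p\ZZ$ has size $\alpha p$, then $|A+\lambda\cdot A|\geq2^{s/576}|A|$.
\end{thm}

For fixed $\alpha<\frac12$, we can apply this to subsets of size $\lceil\alpha p\rceil$ and let $p\to\infty$. This gives $\ex(\lambda,\alpha)\geq2^{s/576}\alpha$ for every $\lambda\geq2^{24s}$, which completes the proof of Theorem~\ref{thm:main}.

For the rest of the section, fix $\alpha$, $\lambda$, $p$ and $A$ as in Theorem~\ref{thm:lower} and put $K=|A+\lambda\cdot A|/|A|$. Following Conlon and Lim, who were guided by Sanders~\cite{S08}, we look for a sum of dilates that fills the whole group but whose size is controlled by $K$. They use the dilates by $1,\lambda,\lambda^2,\dots$, whereas we use just two, by integers $q\leq Q=2^{O(s)}$ found by averaging. A sum of $O(s)$ such dilates has density at most $K^{O(s)}\alpha$. If it is the whole group, then $K^{O(s)}\geq1/\alpha=2^{s^2}$, which is the bound we want.

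Besides Cauchy--Davenport, we quote two facts about nonempty finite subsets of an abelian group (see~\cite{TV06}, or~\cite{P12} for a short proof of the first). The Pl\"unnecke--Ruzsa inequality says that $|X+Y|\leq K|X|$ implies $|kY-lY|\leq K^{k+l}|X|$, and Ruzsa's triangle inequality says that $|X||Y-Z|\leq|X-Y||X-Z|$. Our hypotheses give $p>\lambda$, so $|\lambda\cdot A|=|A|$. They also give $2\leq|A|\leq p/2$, so $K\geq\frac32$ by Cauchy--Davenport. In particular, $K^5\geq7$, which we use to absorb constants.

It is convenient to work in the circle $\TT=\RR/\ZZ$. We write $\mu$ for Lebesgue measure on both $\RR$ and $\TT$. A set of reals is reduced modulo $1$ whenever it is added to or compared with a subset of $\TT$. To pass to the circle, we use a pigeonhole argument of Croot, Ruzsa and Schoen~\cite{CRS07}.

\begin{lem}\label{lem:circle}
There is a finite union of closed arcs $B\subseteq\TT$ with
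\[\mu(B)=\alpha,\qquad\mu(B+\lambda\cdot B)\leq K^5\alpha,\qquad\mu(4B-3B)\leq K^{12}\alpha.\]
\end{lem}

\begin{proof}
The Cartesian power $A^\lambda$ has density $\alpha^\lambda>1/p$ in $(\ZZ/p\ZZ)^\lambda$, so two of its $p$ translates by multiples of $(1,2,\dots,\lambda)$ meet. Hence $v,2v,\dots,\lambda v\in A-A$ for some $v\neq0$. Dilating $A$ by $v^{-1}$ does not change $K$, so we may assume that $\{0,1,\dots,\lambda\}\subseteq A-A$.

Let $B=\bigcup_{a\in A}[\frac ap,\frac{a+1}p]$. Pl\"unnecke--Ruzsa with $X=\lambda\cdot A$ gives $|kA-lA|\leq K^{k+l}|A|$, so
\[\mu(4B-3B)\leq7|4A-3A|/p\leq7K^7\alpha\leq K^{12}\alpha.\]
The triangle inequality with $X=A$, $Y=2A-A$ and $Z=-\lambda\cdot A$ gives
\[p\,\mu(B+\lambda\cdot B)=|A+\lambda\cdot A+\{0,\dots,\lambda\}|\leq|2A-A+\lambda\cdot A|\leq K|2A-2A|\leq K^5|A|.\qedhere\]
\end{proof}

Fix such a $B$ and let $D=B-B$. The next lemma is a variant of Bukh's bound for sums of dilates~\cite[Theorem 3]{B08}. Like his, its proof combines binary expansion with Ruzsa's covering argument~\cite{R99}.

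\begin{lem}\label{lem:cover}
For all positive integers $m$ and $q\leq Q$,
\[\mu\big(Q\cdot(mD)+q\cdot(mD)\big)\leq K^{24(m+\log_2Q)}\alpha.\]
\end{lem}

\begin{proof}
Put $M=K^{12}$ and let $N(Y)$ be the least number of translates of $D$ that cover $Y$. Take a maximal $X\subseteq3D$ for which the sets $x+B$, $x\in X$, are disjoint. These sets lie in $4B-3B$, so $|X|\leq M$, and maximality gives $3D\subseteq X+D$. Since $3D$ contains both $D+D$ and $2\cdot D+D$, it follows that
\[N(Y+Z)\leq MN(Y)N(Z)\qquad\text{and}\qquad N(2\cdot Y+D)\leq MN(Y).\]
By induction, the first inequality gives $N(mD)\leq M^{m-1}$. The second gives $N(q\cdot D)\leq M^{\log_2q}$, because $(2j)\cdot D$ and $(2j+1)\cdot D$ both lie in $2\cdot(j\cdot D)+D$. Dilating a cover of $mD$ by $q$, we get $N(q\cdot(mD))\leq M^{m-1+\log_2q}$, and likewise for $Q$. The set in the statement is therefore covered by at most $M^{2m-1+2\log_2Q}$ translates of $D$, each of measure at most $M\alpha$.
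\end{proof}

To choose $q$, we use a fact about dense subsets of an interval. Its proof combines Bogolyubov's positivity argument~\cite{B39} with an average over slopes, as in Kaufman's proof of Marstrand's projection theorem~\cite{K68}.

\begin{lem}\label{lem:fill}
Let $E\subseteq[0,1]$ be a compact set of measure $\delta>0$ and let $Q$ be a positive integer. Then, for all but at most $64/\delta^2$ values of $q\in\{1,\dots,Q\}$,
\[[-1,1]\subseteq Q\cdot(E-E)+q\cdot(E-E)\quad\text{in }\RR.\]
\end{lem}

\begin{proof}
Let $U,U_1,\dots,U_4$ be independent uniform points of $E$ and put $\phi(\xi)=|\EE e^{2\pi i\xi U}|^2$. By Plancherel's theorem, $\int_\RR\phi=1/\delta$. By Fourier inversion, $Q(U_1-U_2)+q(U_3-U_4)$ has the continuous density
\[h_q(x)=\int_\RR\phi(Q\xi)\phi(q\xi)\cos(2\pi x\xi)\,d\xi.\]
This vanishes outside the compact set $Q\cdot(E-E)+q\cdot(E-E)$, so it suffices to show that $h_q>0$ on $[-1,1]$.

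For $|x|\leq1$ and $|\xi|\leq\frac16$, we have $\cos(2\pi x\xi)\geq\frac12$ and $\phi(\xi)\geq\big(\EE\cos(2\pi\xi(U-\frac12))\big)^2\geq\frac34$. The integrand is thus nonnegative for $|\xi|\leq\frac16$ and at least $\frac9{32}$ for $|\xi|\leq\frac1{6Q}$, so
\[h_q(x)\geq\frac3{32Q}-R_q,\qquad\text{where}\quad R_q=\int_{|\xi|>1/6}\phi(Q\xi)\phi(q\xi)\,d\xi.\]
For $|\xi|>\frac16$, the variable $\xi U\bmod1$ has a probability density bounded by $\lceil|\xi|\rceil/(|\xi|\delta)\leq6/\delta$. Parseval's identity on $\TT$ then gives $\sum_{q\in\ZZ}\phi(q\xi)\leq6/\delta$. Hence $\sum_{q=1}^QR_q\leq6/(\delta^2Q)$, and at most $64/\delta^2$ values of $q$ have $R_q\geq\frac3{32Q}$.
\end{proof}

We will apply this to rescaled pieces of neighbourhoods of $B$, which are found by averaging. For any nonempty compact $S\subseteq\TT$ and any $r>0$, there are $x\in\TT$ and a compact $E\subseteq[0,1]$ with
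\begin{equation}\label{eq:zoom}
x+r\cdot E\subseteq S\qquad\text{and}\qquad\mu(E)\geq\frac{\mu(S)}{\mu(S+[0,r])}.
\end{equation}
Indeed, as a function of $x$, the measure of $\{t\in[0,1]:x+rt\in S\}$ has integral $\mu(S)$ and vanishes outside $S-[0,r]$, a translate of $S+[0,r]$.

The pieces will be dense because neighbourhoods of $B$ grow slowly. This is where we use that $B+\lambda\cdot B$ is small. Let
\[g(r)=\mu(B+[0,r]).\]
This function is continuous and nondecreasing, with $g(0)=\alpha$, $g(1)=1$ and $g(2r)\leq2g(r)$.

\begin{lem}\label{lem:slow}
For $0\leq r\leq1$, we have $g(r)\leq3K^5g(r/\lambda)$.
\end{lem}

\begin{proof}
We may assume that $r>0$. By~\eqref{eq:zoom}, $B$ contains a set $x+(r/\lambda)\cdot E$ with $\mu(E)\geq\alpha/g(r/\lambda)$. So $\lambda\cdot B$ contains $F=\lambda x+r\cdot E$, which has measure $r\mu(E)$ and lies in an arc of length $r$. Let $Y$ be a maximal subset of $B$ whose points are at distance more than $r$ from one another. Then $B\subseteq Y+[-r,r]$, so $g(r)\leq3r|Y|$. The sets $y+F$, $y\in Y$, are disjoint subsets of $B+\lambda\cdot B$, so
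\[K^5\alpha\geq|Y|\,r\mu(E)\geq\frac{g(r)\,\alpha}{3g(r/\lambda)}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m=\lceil s\rceil\leq2s$ and $Q=2^{11m}$, so that $\alpha^{1/m}\geq2^{-m}$ and $2Q\leq\lambda$. We may assume that $6K^5\leq2^m$, since otherwise $K^{10}\geq2^s$ and we are done. By the intermediate value theorem, there are scales
\[1=r_0>r_1>\dots>r_m=0\qquad\text{with}\qquad g(r_i)=\alpha^{i/m}.\]

For $1\leq i\leq m$, apply~\eqref{eq:zoom} with $S=B+[0,r_i/\lambda]$ and $r=r_{i-1}$. This gives a compact $E_i\subseteq[0,1]$ with
\begin{equation}\label{eq:piece}
r_{i-1}\cdot(E_i-E_i)\subseteq D+[-r_i/\lambda,r_i/\lambda]
\end{equation}
and, by Lemma~\ref{lem:slow},
\[\mu(E_i)\geq\frac{g(r_i/\lambda)}{g(2r_{i-1})}\geq\frac{g(r_i)}{6K^5g(r_{i-1})}=\frac{\alpha^{1/m}}{6K^5}\geq4^{-m}.\]

Since $64m\cdot16^m<Q$, Lemma~\ref{lem:fill} provides a single $q\in\{1,\dots,Q\}$ such that
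\[[-1,1]\subseteq Q\cdot(E_i-E_i)+q\cdot(E_i-E_i)\]
for every $i$. Multiplying by $r_{i-1}$ and using~\eqref{eq:piece} together with $Q+q\leq\lambda$, we obtain
\[[-r_{i-1},r_{i-1}]\subseteq Q\cdot D+q\cdot D+[-r_i,r_i].\]
As $r_0=1$ and $r_m=0$, these $m$ inclusions combine to give
\[\TT=Q\cdot(mD)+q\cdot(mD).\]
Lemma~\ref{lem:cover} now yields $1\leq K^{288m}\alpha\leq K^{576s}2^{-s^2}$, that is, $K\geq2^{s/576}$.
\end{proof}

The hypothesis on $\lambda$ in Theorem~\ref{thm:lower} is also of the right form. An interval has $K\leq\lambda+1$, so a bound $K\geq2^{\Omega(s)}$ can only hold when $\lambda\geq2^{\Omega(s)}$. What the argument does not determine is the constant in the exponent, and we do not know whether $\log(\ex(\alpha)/\alpha)/\sqrt{\log(1/\alpha)}$ converges as $\alpha\to0$.

\begin{thebibliography}{99}

\bibitem{BS14} A. Balog and G. Shakan, On the sum of dilations of a set, \emph{Acta Arith.} 164 (2014), 153--162.

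\bibitem{B39} N. Bogolyubov, Sur quelques propri\'et\'es arithm\'etiques des presque-p\'eriodes, \emph{Ann. Chaire Phys. Math. Kiev} 4 (1939), 185--205.

\bibitem{B08} B. Bukh, Sums of dilates, \emph{Combin. Probab. Comput.} 17 (2008), 627--639.

\bibitem{CL24} D. Conlon and J. Lim, Sums of dilates over groups of prime order, arXiv:2409.17112.

\bibitem{CRS07} E. Croot, I. Z. Ruzsa and T. Schoen, Arithmetic progressions in sparse sumsets, \emph{Integers} 7(2) (2007), A10.

\bibitem{F26} Y. Fei, Improved almost-periodicity bounds and the Bogolyubov--Ruzsa lemma, arXiv:2611.38354.

\bibitem{F13} G. Fiz Pontiveros, Sums of dilates in $\ZZ_p$, \emph{Combin. Probab. Comput.} 22 (2013), 282--293.

\bibitem{HKL26} K. Hosseini, Z. Kelley and S. Lovett, Improvements and barriers on the Bogolyubov--Ruzsa theorem, arXiv:2612.03344.

\bibitem{K68} R. Kaufman, On Hausdorff dimension of projections, \emph{Mathematika} 15 (1968), 153--155.

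\bibitem{P12} G. Petridis, New proofs of Pl\"unnecke-type estimates for product sets in groups, \emph{Combinatorica} 32 (2012), 721--733.

\bibitem{P11} A. Plagne, Sums of dilates in groups of prime order, \emph{Combin. Probab. Comput.} 20 (2011), 867--873.

\bibitem{R99} I. Z. Ruzsa, An analog of Freiman's theorem in groups, \emph{Ast\'erisque} 258 (1999), 323--326.

\bibitem{S08} T. Sanders, Appendix to ``Roth's theorem on progressions revisited'' by J. Bourgain, \emph{J. Anal. Math.} 104 (2008), 193--206.

\bibitem{S12} T. Sanders, On the Bogolyubov--Ruzsa lemma, \emph{Anal. PDE} 5 (2012), 627--655.

\bibitem{TV06} T. Tao and V. H. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
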